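\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{mainth}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\GG}{\mathcal G}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\RR}{\mathcal R}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\gT}{\mathfrak T}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\qt}{\hfill$\triangle$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[$C^0$-generic rationality in the Novikov complex]
{A short proof of the $C^0$-generic rationality of Novikov incidence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
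\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Novikov complex and its incidence coefficients}

Let $M$ be a closed connected riemannian manifold of dimension $n$, and let
$f:M\to S^1=\R/\Z$ be a Morse map which is not null-homotopic. Its critical
set is denoted by $S(f)$. After lifting $f$ to a finite covering of the circle
and rotating, we may suppose that $f$ is onto on $\pi_1$ and that $0$ is a
regular value. Put $V=f^{-1}(0)$.

Following Pajitnov \cite{P}, call a smooth vector field $v$ an
\emph{$f$-gradient} if $df(v)>0$ off $S(f)$, and each critical point is a
hyperbolic zero of $v$ whose stable and unstable subspaces are orthogonal for
the Hessian of $f$. The $f$-gradients form a space $\GG(f)$, which we give the
topology of the $C^0$ norm $\|\cdot\|$. Those whose stable and unstable
manifolds all meet transversally form the subspace $\GT(f)$.

Let $\wh M\to M$ be a connected regular covering on which $f$ lifts to a
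function $F:\wh M\to\R$. Its group $G$ acts on the right, and
$F(zg)=F(z)+\xi(g)$ for an epimorphism $\xi:G\to\Z$. Let $v\in\GT(f)$ and
orient its stable manifolds. For critical points $p,q$ of $F$ with
$\ind p=\ind q+1$, let $\nu(p,q;v)$ be the algebraic number of
$(-v)$-trajectories from $p$ to $q$. The matrix entries of the boundary
operator in the Novikov complex \cite{N1} are the \emph{incidence coefficients}
$$
\wh n(\wh x,\wh y;v)=\sum_{g\in G}\nu(\wh x,\wh yg;v)\,g ,
$$
where $\wh x,\wh y$ are chosen lifts of $x,y\in S(f)$ and $\ind x=\ind y+1$.
They lie in the Novikov ring, which consists of the formal sums having
finitely many terms with $\xi(g)\ge c$, for each $c$. For the infinite cyclic
covering $\bar M$, with generator $t$ satisfying $\xi(t)=-1$, this ring is
$\Z((t))$, and the coefficient is written $n(x,y;v)$.

\subsection{Exponential growth and rationality}

Novikov conjectured that the coefficients of the series $n(x,y;v)$ grow at
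most exponentially; see \cite{A,N2} for versions of the conjecture. Pajitnov
proved that for $C^0$-generic gradients these series are rational functions,
first for gradient-like fields \cite{P1} and then for all $f$-gradients
\cite{P}. His proof rests on a cellularity condition
$(\mathfrak C\mathcal C)$, which makes the flow respect a handle
decomposition of $V$. The later accounts \cite[Part 3]{P3} and \cite{P4} use
cellular gradients too, as does Sch\"utz \cite{Sch}. Farber and Ranicki
\cite{FR} construct a complex over the Cohn localization algebraically, and
Cornea and Ranicki \cite{CR} recover the Novikov complex up to isomorphism
from a fundamental domain. These two constructions do not compute the
incidence coefficients of a given gradient.

\subsection{Statement of the theorem}

Let $\Z G_j$ be the set of elements of $\Z G$ supported in $\xi^{-1}(j)$. As
in \cite{P}, an element of the Novikov ring has \emph{type $(\mathcal L)$} if
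it equals
\begin{equation}\label{f:L}
g_1\Big(\sum_{j\ge0}YT^jX\Big)g_2 ,
\end{equation}
where $g_1,g_2\in G$, $Y$ is a row and $X$ a column over $\Z G_0$, and $T$ is
a square matrix over $\Z G_{-1}$. We give a new proof of the following theorem
of Pajitnov.

\begin{mainth}
There is a set $\RR(f)\subset\GG(f)$ with the following properties, where
$\RT(f)=\RR(f)\cap\GT(f)$.
\begin{enumerate}
\item $\RR(f)$ is open in $\GG(f)$. Every $v\in\GG(f)$ is a $C^0$-limit of
elements of $\RT(f)$, each of which equals $v$ near $S(f)$. In particular
$\RT(f)$ is open and dense in $\GT(f)$.
\item For $v\in\RT(f)$ every $n(x,y;v)$ has the form $P(t)/(t^mQ(t))$, with
$m\ge0$, $P,Q\in\Z[t]$ and $Q(0)=1$.
\item For $v\in\RT(f)$ and every covering $\wh M$ as above, every
$\wh n(\wh x,\wh y;v)$ has type $(\mathcal L)$. It lies in the image of the
Cohn localization of $\Z G$ inverting the matrices $1+T$, with $T$ over
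$\Z G_{-1}$. It has exponential growth: for some $C_1,C_2>0$ and all $c$,
$$\sum_{\xi(g)\ge c}|\nu(\wh x,\wh yg;v)|\le C_1e^{-C_2c}.$$
\item For $v\in\RT(f)$ there is $\delta>0$ such that every $w\in\GT(f)$ with
$\|w-v\|<\delta$ and $w=v$ near $S(f)$ has the same incidence coefficients
as $v$, for every $\wh M$.
\end{enumerate}
\end{mainth}

Our set $\RR(f)$ contains every gradient satisfying $(\mathfrak C\mathcal C)$
(Proposition \ref{p:comp}). So (2)--(4) include the rationality and
stability theorems of \cite[Chapter 5]{P} exactly as they are stated there.
The density of the cellular gradients themselves is neither used nor reproved.

\subsection{Outline of the proof}

Descent along $-v$ from $V$ back to $V$ is only partially defined, because
trajectories can run into critical points. We allow them to continue through
these points, and use one analytic fact: broken trajectories obey a
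compactness lemma, even when the field varies in the $C^0$ topology
(Section \ref{s:grad}).

A \emph{$k$-trap} is a compact set $A\subset V$ such that broken trajectories
issuing from $A$, or from critical points of index $\le k$, return to $V$
only in $\Int A$ and run into no critical point of index $\ge k$. The set
$\RR(f)$ consists of the gradients having a $k$-trap for every $k$. It is open
by the compactness lemma. To create a trap, take a thin neighbourhood of the
$(k-1)$-skeleton of a fine triangulation of $V$. By general position, what
comes back from it misses the dual skeleton. It can therefore be pushed into
the neighbourhood along segments shorter than the mesh (Sections \ref{s:quick}
and \ref{s:trap}).

If $A\subset B$ are a $k$-trap and a $(k+1)$-trap, descent is a continuous
self-map of the finite complex $B/A$. Its matrix on cellular $k$-chains gives
\eqref{f:L} (Section \ref{s:rat}).

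\subsection{Further remarks}

The general plan is Pajitnov's: add a horizontal component to the gradient in
order to push towards a skeleton, and then express the coefficients through
powers of one operator. Traps are relatives of his ranging systems \cite{P2}.
For cellular gradients, a continuous descent map between quotient spaces
appears in \cite{P3} (see also \cite{P4}). It is analogous to the index map of
Conley theory \cite{FRi}. Compressing towards the skeleta of a fine
triangulation is the device behind the $C^0$-density of structurally stable
systems, due to Smale, Shub, Zeeman and de Oliveira; see \cite{Sh,SS,O}. The
use of triangulations for the present problem is suggested, but not pursued,
at the start of \cite[Chapter 3]{P}. The arguments of Section \ref{s:grad} and
Subsection \ref{su:stab} are standard in Morse theory, and are included in the
form we need.

The simplification comes from asking nothing about the shape of a trap. No
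Morse function on $V$ is needed, and each index can be treated by itself. The
construction of quick flows by induction on dimension, which fills
\cite[Chapter 3]{P}, is replaced by formula \eqref{f:u}. Lemma \ref{l:comp}
takes the place of rearrangement, thickened discs, handle filtrations and
tracks of stratified submanifolds. All coverings are treated at once.

No result of \cite{P} is used. Apart from textbook facts on differential
equations, transversality \cite{H} and homology, we use only Whitehead's
triangulation theorem, which is recalled in Section \ref{s:quick}.

\subsection{Terminology}

A \emph{trajectory} is always one of $-v$, so that $F$ decreases along it.
Vector fields and the metric are lifted to coverings without change of
notation. The time-one map of a vector field $u$ on $V$ is $\Phi_u$. For
$Z\subset V$ we write $\dim Z\le d$ if $Z$ lies in a countable union of smooth
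submanifolds of dimension $\le d$. Definitions end with $\triangle$.

\section{Gradients and their broken trajectories}\label{s:grad}

\subsection{Lines and the compactness lemma}

Let $v\in\GG(f)$. Recall that a half-trajectory in $\wh M$ on which $F$ is
bounded converges to a critical point.

\begin{defi}
A \emph{$v$-line} is a continuous path $\gamma:[a,b]\to\wh M$, with $a<b$,
such that $F(\gamma(s))=s$ for all $s$, and $\gamma'=v/dF(v)$ wherever
$\gamma(s)$ is not critical. We say that it goes \emph{from} $\gamma(b)$
\emph{to} $\gamma(a)$. The critical points $\gamma(s)$ with $a<s<b$ are its
\emph{breaks}. \qt
\end{defi}

The critical values of $F$ form a closed discrete set. So a line has finitely
many breaks, and between them it runs along trajectories.

\begin{lemm}\label{l:comp}
Let $v_i\to v$ in $\GG(f)$, and let $\gamma_i:[a,b]\to\wh M$ be $v_i$-lines
which all meet one compact set. Then a subsequence converges uniformly to a
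$v$-line.
\end{lemm}

\begin{proof}
Take any $r>0$ so small that the open $r$-balls about the critical points of
$F$ are more than $r$ apart. Since $M$ is compact and $v_i\to v$, the fields
$v_i/dF(v_i)$ are bounded outside these balls by a constant $C$ independent
of $i$. On a parameter interval of length $\le r/C$ the path $\gamma_i$
travels at most $r$ outside the balls. So it meets at most one ball, and its
ends are within $3r$ of each other. Thus the $\gamma_i$ are equicontinuous.
As $\wh M$ is complete, the Arzel\`a--Ascoli theorem gives a subsequence with
a uniform limit $\gamma$, and $F(\gamma(s))=s$. Near a parameter where
$\gamma$ is not critical, the derivatives $\gamma_i'$ converge uniformly to
$(v/dF(v))\circ\gamma$. Hence $\gamma$ is a $v$-line.
\end{proof}

\subsection{Intersection numbers}\label{su:int}

The Hessian of $f$ at a critical point $p$ is negative semidefinite on the
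stable subspace of $v$ and positive semidefinite on the unstable one. By
orthogonality and nondegeneracy it is definite on both. So, for small
$\kappa>0$, the local stable and unstable manifolds cut the levels
$F(p)-\kappa$ and $F(p)+\kappa$ in spheres $\Sigma^-(p)$ and $\Sigma^+(p)$,
which bound small discs in these manifolds. The first sphere is oriented and
has dimension $\ind p-1$. The second is cooriented and has codimension
$\ind p$ in its level. We take $2\kappa$ smaller than all gaps between
distinct numbers which are critical values or integers.

Let $v\in\GT(f)$, $\ind p=\ind q+1$ and $F(p)>F(q)$. Descent along
trajectories maps an open subset of $\Sigma^-(p)$ to the level of
$\Sigma^+(q)$, transversally to that sphere. By definition $\nu(p,q;v)$ is the
algebraic number of points sent to $\Sigma^+(q)$. There are finitely many such
points. Indeed, transversality makes the index drop along every connecting
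trajectory, so lines from $p$ to $q$ have no breaks, and the set of these
points is compact by Lemma \ref{l:comp}.

We shall compute such numbers as follows. Let $\Sigma'$ be a compact
cooriented submanifold of codimension $k$ in a manifold $N$. Let $O$ be open
in a Hausdorff space $E$, and let $\psi:O\to N$ be a continuous map for which
$J=\psi^{-1}(\Sigma')$ is compact. The Thom class of $\Sigma'$ pulls back to a
class
$$[\psi]\in H^k(O,O\sm J)\cong H^k(E,E\sm J).$$
Let $\alpha:\Sigma\to E$ be a continuous map from a closed oriented
$k$-manifold, such that $\psi\alpha$ is smooth and transverse to $\Sigma'$ on
$\alpha^{-1}(O)$. Naturality and excision give
\begin{equation}\label{f:thom}
\langle[\psi],\alpha_*[\Sigma]\rangle
=\text{the algebraic number of points of }(\psi\alpha)^{-1}(\Sigma').
\end{equation}

\subsection{Two transversality lemmas}

\begin{lemm}\label{l:gp}
Let $Z,Z'\subset V$, with $\dim Z\le d$, $\dim Z'\le d'$ and $d+d'<\dim V$.
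There are arbitrarily $C^\infty$-small vector fields $e$ on $V$ such that
$\Phi_e(Z)\cap Z'=\emptyset$.
\end{lemm}

\begin{proof}
Choose fields $e_1,\dots,e_r$ spanning every tangent space of $V$. For small
$a\in\R^r$ the map $(a,z)\mapsto\Phi_{\sum a_ie_i}(z)$ is a submersion in the
variable $a$. If $Z,Z'$ are submanifolds, the pairs $(a,z)$ with $z\in Z$ that
are sent to $Z'$ form a manifold of dimension $<r$. Its projection to $\R^r$
has measure zero. In general, take a countable union of such null sets.
\end{proof}

The second lemma is the form of the Kupka--Smale theorem that we need. The
proof is the usual one; compare \cite{Pe}.

\begin{lemm}\label{l:ks}
Every $v\in\GG(f)$ is a $C^\infty$-limit of elements of $\GT(f)$ equal to $v$
near $S(f)$.
\end{lemm}

\begin{proof}
We work in $M$. Let $U$ be a union of small open balls about the critical
points, with disjoint closures. Take $\kappa$ so small that $U$ contains the
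discs bounded by the spheres $\Sigma^\pm(p)$. Let $\mathcal H$ be the
Fr\'echet space of fields $e$ with $df(e)=0$ and $e|U=0$. Each $v+e$ is an
$f$-gradient. It belongs to $\GT(f)$ when the maps
$\Theta_e:\Sigma^-(p)\times\R\to M$ given by the flow of $-v-e$ are transverse
to all the $\Sigma^+(q)$ at all times $\tau\ge0$. Transversality for
$0\le\tau\le\tau_0$ is an open condition on $e$. By Baire's theorem it
suffices to show that this condition is dense for each $\tau_0$.

Suppose $\Theta_e(z,\tau)\in\Sigma^+(q)$, with $0\le\tau\le\tau_0$. The arc
of trajectory from $z$ to this point is embedded. It leaves $\overline U$,
because on a single ball $f$ is real-valued and $\Sigma^-(p)$ lies below
$\Sigma^+(p)$. Choose a small flow box outside $\overline U$ which the arc
crosses once. Elements of $\mathcal H$ supported in the box move the end of
the arc, to first order, in $n-1$ directions complementary to the flow. By
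compactness, finitely many $e_i\in\mathcal H$ serve for all such $(z,\tau)$
and all $p,q$. Then $(a,z,\tau)\mapsto\Theta_{e+\sum a_ie_i}(z,\tau)$ is
transverse to the $\Sigma^+(q)$ near
$\{0\}\times\Sigma^-(p)\times[0,\tau_0]$. The parametric transversality
theorem gives arbitrarily small $a$ for which $e+\sum a_ie_i$ satisfies the
condition.
\end{proof}

\section{Quick flows from a triangulation}\label{s:quick}

In the next proposition $\mu$ is chosen before $\eta$. Thus the compression
can be made as strong as we wish while the bound on the field stays the same.

\begin{prop}\label{p:quick}
Let $1\le k\le n-1$ and $\varepsilon>0$, and let $Z\subset V$ satisfy
$\dim Z\le n-1-k$. There is a continuous function $\mu:V\to[0,1]$ such that:
\begin{enumerate}
\item the sets $K=\mu^{-1}(0)$ and $L=\mu^{-1}(1)$ satisfy $\dim K\le k-1$,
$\dim L\le n-1-k$ and $K\cap Z=\emptyset$;
\item for each $\eta\in\,]0,1/2[$ there is a smooth vector field $u$ on $V$
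with $\|u\|<\varepsilon$ and
$$\Phi_u(\{\mu\le1-\eta\})\subset\{\mu<\eta\}.$$
\end{enumerate}
\end{prop}

\begin{proof}
By Whitehead's theorem (\cite{W}; see \cite[Theorem 10.6]{Mu}) there are a
finite simplicial complex $\Delta$ in a Euclidean space and a homeomorphism
$h:|\Delta|\to V$ whose restriction to each closed simplex is a smooth
embedding. Choose $C$ with $\|dh\|<C$ on every simplex. Subdivide $\Delta$
until all simplices have diameter $<\varepsilon/C$, and let $\Delta'$ be the
barycentric subdivision of the result.

Call a vertex of $\Delta'$ \emph{low} if it is the barycentre of a simplex of
dimension $<k$, and \emph{high} otherwise. Let $\mu$ be affine on the
simplices of $\Delta'$, equal to $0$ at low vertices and to $1$ at high ones.
Transport $\mu$ to $V$ by $h$. A simplex of $\Delta'$ has at most $k$ low and
at most $n-k$ high vertices, which gives the bounds on $\dim K$ and $\dim L$.
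By Lemma \ref{l:gp} we can compose $h$ with a diffeomorphism close to the
identity so that $K\cap Z=\emptyset$ and still $\|dh\|<C$. This proves (1).

A point $z\in|\Delta'|$ with $0<\mu(z)<1$ is uniquely
$z=(1-\mu(z))a+\mu(z)b$, where $a$ and $b$ lie in the faces spanned by the low
and by the high vertices of a simplex containing $z$. Choose a smooth function
$\beta:[0,1]\to[0,1]$ which vanishes near $0$ and $1$ and equals $1$ on
$[\eta/2,1-\eta]$. Set
\begin{equation}\label{f:u}
u_0(z)=\beta(\mu(z))\,(a-b),
\end{equation}
and $u_0=0$ where $\mu$ is $0$ or $1$. This field is smooth on every closed
simplex and tangent to it, and $|u_0|<\varepsilon/C$. Its integral curves run
along the segments $[a,b]$ with $\dot\mu=-\beta(\mu)$. So in time one they
carry $\{\mu\le1-\eta\}$ into $\{\mu\le\eta/2\}$.

It remains to smooth the field. Since $u_0$ is tangent to all faces,
$h_*u_0$ is a well-defined continuous field on $V$, of norm $<\varepsilon$.
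It is Lipschitz on the image of each closed simplex. Hence it is Lipschitz
on $V$, because a segment in a chart can be cut into finitely many pieces,
each having both ends in one of these closed sets. By Gronwall's inequality,
if smooth fields $u$ converge uniformly to $h_*u_0$, then $\Phi_u$ converges
uniformly to its time-one map. Every sufficiently close smooth approximation
$u$ therefore satisfies (2).
\end{proof}

\section{Condition $(\gT)$}\label{s:trap}

\subsection{The definition and the density theorem}

Let $W\subset\bar M$ be the part between the levels $0$ and $1$. Both these
levels are copies of $V$, and $A^0,A^1$ denote the two copies of a set
$A\subset V$. Let $S_{\le k}$ and $S_{\ge k}$ be the sets of critical points
in $W$ of index $\le k$ and $\ge k$.

\begin{defi}\label{d:trap}
Let $v\in\GG(f)$. A pair $(A,N)$ of compact subsets of $V$ is
\emph{$k$-separated by $v$} if
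$$
\text{no $v$-line goes from } A^1\cup S_{\le k}\text{ to } N^0\cup S_{\ge k}.
$$
A compact set $A$ is a \emph{$k$-trap} if $(A,V\sm\Int A)$ is $k$-separated.
We say that $v$ satisfies \emph{condition $(\gT)$} if it has a $k$-trap for
each $k=0,\dots,n$. The set of such gradients is $\RR(f)$. \qt
\end{defi}

It is enough to test separation on lines without breaks. Indeed, each break
lies in $S_{\le k}$ or in $S_{\ge k}$, so if a forbidden line is cut at a
break, one of the two parts is again forbidden. Note also that $\emptyset$ is
always a $0$-trap and $V$ is always an $n$-trap, since no line starts at a
local minimum or ends at a local maximum.

The next theorem is part (1) of the Main Theorem. Its proof occupies
Subsections \ref{su:open} and \ref{su:dense}.

\begin{theo}\label{t:dense}
$\RR(f)$ is open in $\GG(f)$. Every $v\in\GG(f)$ is a $C^0$-limit of elements
of $\RT(f)$, each equal to $v$ near $S(f)$.
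\end{theo}

\subsection{$C^0$-openness of $(\gT)$}\label{su:open}

\begin{lemm}\label{l:open}
If $(A,N)$ is $k$-separated by $v$, there are compact neighbourhoods $A'$ of
$A$ and $N'$ of $N$ such that $(A',N')$ is $k$-separated by every
$w\in\GG(f)$ close enough to $v$.
\end{lemm}

\begin{proof}
Otherwise there are $v_i\to v$ and $v_i$-lines which are forbidden for the
closed $1/i$-neighbourhoods of $A$ and $N$. Their ends lie on finitely many
levels, so we may assume that they have a common domain $[a,b]$, with $a<b$.
Lemma \ref{l:comp} gives a $v$-line from $A^1\cup S_{\le k}$ to
$N^0\cup S_{\ge k}$, a contradiction.
\end{proof}

So a $k$-trap for $v$ is a $k$-trap for all nearby gradients, and $\RR(f)$ is
open. The lemma also shows that if $A$ is a $k$-trap, so is every compact set
between $A$ and $A'$.

\subsection{$C^0$-density of $(\gT)$}\label{su:dense}

It suffices to fix $k$, with $1\le k\le n-1$, and to create a $k$-trap by an
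arbitrarily small perturbation supported away from $S(f)$. We can then treat
the values of $k$ in turn and finish with Lemma \ref{l:ks}, since traps
already made survive small perturbations. By Lemma \ref{l:ks} we may also
assume that $v\in\GT(f)$.

\smallskip
\emph{A. The form of the perturbation.}
Choose $c>0$ such that $[0,c]$ contains no critical value and $c<1$. The
$v$-lines identify the part of $W$ below level $c$ with $V\times[0,c]$, so
that $v=\rho\,\partial_s$, where $\rho=df(v)$. Choose smooth functions
$b_1,b_2$ of integral $1$, supported in $]c/2,c[$ and $]0,c/2[$ respectively.
Given vector fields $e,u$ on $V$, define a field $w$ on $M$ by
$$
w=\rho\cdot\big(\partial_s-b_1(s)e-b_2(s)u\big)
$$
in this collar, and by $w=v$ elsewhere. As $df(w)=df(v)$, it is an
$f$-gradient. We have $\|w-v\|\le C(\|e\|+\|u\|)$, with $C$ independent of
$e$ and $u$. The $w$-line entering the collar at $(z,c)$ leaves it at
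$(\Phi_u\Phi_e(z),0)$. Fix $\varepsilon>0$. We shall find $e,u$ of norm
$<\varepsilon$ for which $w$ has a $k$-trap.

\smallskip
\emph{B. The choice of $e$.}
Let $Z\subset V$ consist of the starting points of unbroken $v$-lines from
$V^1$ to $S_{\ge k}$. It is a union of level sections of unstable manifolds of
$v$ of dimension $\le n-k$, so $\dim Z\le n-1-k$. Take $\mu,K,L$ from
Proposition \ref{p:quick}. No unbroken line goes from $K^1$ to $S_{\ge k}$,
because $K\cap Z=\emptyset$. None goes from $S_{\le k}$ to $S_{\ge k}$,
because $v\in\GT(f)$.

Let $Z'\subset V$ consist of the ends of unbroken $v$-lines from
$K^1\cup S_{\le k}$ to $V^0$. Descent is a diffeomorphism between open subsets
of $V^1$ and $V^0$, and the stable manifolds of the points of $S_{\le k}$ have
dimension $\le k$. Hence $\dim Z'\le k-1$. By Lemma \ref{l:gp} choose $e$ with
$\|e\|<\varepsilon$ and $\Phi_e(Z')\cap L=\emptyset$. Then the pair
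$(K,\Phi_e^{-1}(L))$ is $k$-separated by $v$.

\smallskip
\emph{C. The choice of $u$.}
By Lemma \ref{l:open}, for some $\eta\in\,]0,1/2[$ the pair
$$
A=\{\mu\le\eta\},\qquad N=\Phi_e^{-1}(\{\mu\ge1-\eta\})
$$
is still $k$-separated by $v$. Take $u$ from Proposition \ref{p:quick} for
this $\eta$. A $w$-line in $W$ starting in $A^1\cup S_{\le k}$ is a $v$-line
above the collar, so it cannot end in $S_{\ge k}$. If it reaches $V^0$, it
ends at $\Phi_u\Phi_e(z)$, where $z$ is the end of the corresponding $v$-line.
Since $z\notin N$, we have $\mu(\Phi_e(z))<1-\eta$, and so
$\Phi_u\Phi_e(z)\in\{\mu<\eta\}\subset\Int A$. Thus $A$ is a $k$-trap for $w$.
Theorem \ref{t:dense} is proved. \qed

\subsection{Comparison with cellular gradients}

This subsection only unwinds a definition from \cite{P}, and is not used in
the proof of the Main Theorem.

\begin{prop}\label{p:comp}
Condition $(\mathfrak C\mathcal C)$ of \cite{P} implies condition $(\gT)$.
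\end{prop}

\begin{proof}
That condition supplies a gradient of a Morse function on $V$ and a number
$\delta>0$ with the properties (A), (B0), (B1) of \cite[Section 4.1]{P}. Let
$1\le k\le n-1$. Let $U\subset V$ be the open $\delta$-thickening of the
descending discs of the points of index $<k$ of this function, and $U'$ that
of the ascending discs of its points of index $\ge k$. Put $A=V\sm U'$.
Property (A) gives $U\subset A$, and excludes lines from $S_{\le k}$ to
$S_{\ge k}$. By (B0) with $j=n-1-k$, unbroken lines from $V^1$ to $S_{\ge k}$
start in $U'$. By (B1) with $j=k-1$, unbroken lines from $A^1\cup S_{\le k}$
to $V^0$ end in $U\subset\Int A$. So $A$ is a $k$-trap.
\end{proof}

\section{Rationality and stability of the incidence coefficients}\label{s:rat}

For $A\subset V$ let $\wh A\subset F^{-1}(\Z)$ be its full preimage in
$\wh M$. Interiors of such sets are taken in $F^{-1}(\Z)$.

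\begin{lemm}\label{l:prop}
Let $A$ be a $k$-trap. Suppose that a line in $\wh M$ starts in $\wh A$ or at
a critical point of index $\le k$. After its start it meets no critical point
of index $\ge k$, and it meets $F^{-1}(\Z)$ only in $\Int\wh A$. In
particular, for $v\in\RR(f)$ the indices of the critical points along any
line strictly decrease.
\end{lemm}

\begin{proof}
Cut the line at the integer levels. Each piece projects, after a translation,
to a line in $W$. Apply Definition \ref{d:trap} to the pieces in succession.
\end{proof}

\subsection{The descent map}

Let $v\in\RT(f)$, $\ind x=k+1$ and $\ind y=k$. Changing the lifts multiplies
$\wh n(\wh x,\wh y;v)$ on the left and on the right by elements of $G$, and
this preserves the form \eqref{f:L}. So we assume that
$$-1<F(\wh y)<0<F(\wh x)<1,$$
and we put $\Sigma=\Sigma^-(\wh x)$.

Choose a $k$-trap $A$ and a $(k+1)$-trap $B$. Take a fine triangulation of $V$
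and replace each trap by the union of the closed simplices meeting it. By
Subsection \ref{su:open} these are still traps. Directly from the definition,
$A\cup B$ is also a $(k+1)$-trap. So we may assume that $A\subset B$ are
finite simplicial complexes. Set
$$E=\wh B/\wh A ,$$
with base point $*$ (added disjointly if $A=\emptyset$). This CW complex is
the wedge of the parts $E_j$ coming from the levels $F^{-1}(j)$, $j\in\Z$. The
group $G$ permutes the cells other than $*$ freely, with finitely many orbits.

For $z\in\wh B\sqcup\Sigma$, follow the trajectory of $z$ towards the first
integer level strictly below $F(z)$. If it gets there, it arrives in $\wh B$
by Lemma \ref{l:prop}, and we let $D(z)\in E$ be the class of the arrival
point. Otherwise put $D(z)=*$.

\begin{lemm}\label{l:cont}
The map $D:\wh B\sqcup\Sigma\to E$ is continuous and sends $\wh A$ to $*$.
\end{lemm}

\begin{proof}
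The second assertion follows from Lemma \ref{l:prop}. Continuity is clear at
points whose trajectory reaches the next integer level. Suppose instead that
the trajectory of $z$ converges to a critical point $p$ above that level. Then
$\ind p\le k$, by Lemma \ref{l:prop} for $B$. We claim that $D=*$ near $z$. If
not, there are $z_i\to z$ whose trajectories reach that level outside $\wh A$.
Lemma \ref{l:comp} gives a line from $z$ which reaches it outside
$\Int\wh A$. This line follows the trajectory of $z$, so it passes
through $p$. Its part below $p$ contradicts Lemma \ref{l:prop} for $A$.
\end{proof}

Thus $D$ defines a map $\sigma:\Sigma\to E_0$ and a pointed $G$-equivariant
map $\varphi:E\to E$, with $\varphi(E_j)\subset E_{j-1}$. A trajectory which
meets $\wh A$ meets all lower integer levels only in $\wh A$. Hence
$\varphi^j\sigma(z)$ is the point where the trajectory of $z$ crosses the
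level $-j$, provided that this point exists and is not in $\wh A$. In all
other cases it is $*$.

\subsection{Rationality}

Let $O\subset E_0$ be the open set of those points of $\wh B\sm\wh A$ on level
$0$ whose trajectories reach the level of $\Sigma^+(\wh y)$. Let $\psi$ be the
descent from $O$ to that level. By Lemma \ref{l:prop} no trajectory from
$\wh A$ converges to $\wh y$. So $J=\psi^{-1}(\Sigma^+(\wh y))$ consists of
all the points of $\wh B$ on level $0$ whose trajectories converge to $\wh y$.

The set $J$ is compact. By Lemma \ref{l:comp} we need only see that a line
from $\wh B$ to $\wh y$ has no break. But a break would have index $\le k$ by
Lemma \ref{l:prop} for $B$, and index $>k$ by the same lemma for $A$. So the
class $[\psi]\in H^k(E,E\sm J)$ of Subsection \ref{su:int} is defined.

For $j\ge0$ and $g\in G$ we have
\begin{equation}\label{f:count}
\big\langle[\psi],\,(\varphi^j\sigma)_*[\Sigma]\cdot g^{-1}\big\rangle=
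\begin{cases}
\nu(\wh x,\wh yg;v)&\text{if }\xi(g)=-j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
To see this, apply \eqref{f:thom} to $\alpha(z)=\varphi^j\sigma(z)g^{-1}$. If
$\xi(g)\ne-j$, the image of $\alpha$ misses $O$. If $\xi(g)=-j$, then on its
domain $\psi\alpha$ is the descent from $\Sigma$ to the level of
$\Sigma^+(\wh yg)$, followed by $g^{-1}$. This domain contains every point
whose trajectory converges to $\wh yg$, since such a trajectory avoids
$\wh A$. So \eqref{f:thom} counts exactly the points that define
$\nu(\wh x,\wh yg;v)$, with the same signs.

Now pass to cellular chains. The group $C_k=C_k(E,*)$ is a free right
$\Z G$-module, with a finite basis consisting of cells of $E_0$. We write the
three ingredients of \eqref{f:count} in this basis.

\smallskip
(a) The class $\sigma_*[\Sigma]\in H_k(E_0,*)$ is represented by a cellular
cycle. Its coordinates form a column $X$ over $\Z G_0$.

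\smallskip
(b) Deform $\varphi$ equivariantly to a pointed cellular map. This is done
skeleton by skeleton: treat one cell of $E_0$ from each orbit, inside
$E_{-1}$, and extend by the action of $G$. The induced endomorphism of $C_k$
has a matrix $T$ over $\Z G_{-1}$.

\smallskip
(c) The closed simplices of $\wh B$ which miss $J$ form a subcomplex
containing $\wh A$. Let $E'\subset E\sm J$ be its image, including $*$. As $J$
is compact, only finitely many cells lie outside $E'$, and they are all
in $E_0$. Represent the restriction of $[\psi]$ to $H^k(E,E')$ by a cellular
cocycle $\omega:C_k\to\Z$ supported on these cells. Then
$$\lambda(a)=\sum_{g\in G}\omega(ag^{-1})\,g$$
is a finite sum, and defines a $\Z G$-linear map $\lambda:C_k\to\Z G$. Its
values on the basis form a row $Y$ over $\Z G_0$.

\smallskip
Multiply \eqref{f:count} by $g$ and sum over $G$. The result is
$$YT^jX=\sum_{\xi(g)=-j}\nu(\wh x,\wh yg;v)\,g .$$
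If $\xi(g)\ge2$ then $\wh yg$ lies above $\wh x$. The terms with $\xi(g)=1$
count the finitely many trajectories from $x$ to $y$ inside $W$, and add up to
some $c\in\Z G_1$. Therefore
\begin{equation}\label{f:main}
\wh n(\wh x,\wh y;v)=c+\sum_{j\ge0}YT^jX .
\end{equation}
To absorb $c$, choose $\theta\in G$ with $\xi(\theta)=-1$ and put
$$
Y'=\begin{pmatrix}Y&c\theta\end{pmatrix},\qquad
T'=\begin{pmatrix}T&X\theta\\0&0\end{pmatrix},\qquad
X'=\begin{pmatrix}0\\1\end{pmatrix}.
$$
Then $Y'X'=c\theta$ and $Y'(T')^{j+1}X'=YT^jX\theta$. So \eqref{f:main} equals
$\big(\sum_{j\ge0}Y'(T')^jX'\big)\theta^{-1}$, which has type $(\mathcal L)$.

The remaining assertions hold for any element \eqref{f:L}. It equals
$g_1Y(1-T)^{-1}Xg_2$, so it comes from the Cohn localization. Let $|\cdot|$
denote the sum of the absolute values of all the integer coefficients of a
matrix over $\Z G$. Then $|YT^jX|\le|Y|\,|T|^j|X|$, and summing over $j$ up to
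a given bound gives exponential growth. For $\wh M=\bar M$ the vectors $X,Y$
are integral and $T=tT_0$ with $T_0$ integral. By Cramer's rule \eqref{f:L} is
then an integral Laurent polynomial divided by $Q(t)=\det(1-tT_0)$, and
$Q(0)=1$. This proves parts (2) and (3) of the Main Theorem. \qed

\subsection{Stability}\label{su:stab}

Let $v\in\RT(f)$. Choose $\delta$ such that the $\delta$-ball about $v$ in
$\GG(f)$ lies in $\RR(f)$, and let $w$ be as in part (4). The fields
$v_s=(1-s)v+sw$, $0\le s\le1$, coincide near $S(f)$. So they are
$f$-gradients, and they belong to $\RR(f)$. For small $\kappa$ they have the
same spheres $\Sigma^\pm$, and we use the same orientations for all of them.

Let $p,q$ be critical points of $F$ with $\ind p=\ind q+1$ and $F(p)>F(q)$.
Apply Subsection \ref{su:int} to $E=\Sigma^-(p)\times[0,1]$, taking for
$\psi(z,s)$ the descent of $z$ along $-v_s$ to the level of $\Sigma^+(q)$, on
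the open set where it is defined. By Lemma \ref{l:prop} no $v_s$-line from $p$
to $q$ has a break. Hence $\psi^{-1}(\Sigma^+(q))$ is compact by
Lemma \ref{l:comp}. The inclusions of $\Sigma^-(p)$ as the two ends of $E$ are
homotopic, so \eqref{f:thom} gives $\nu(p,q;v)=\nu(p,q;w)$. This proves
part (4) and completes the proof of the Main Theorem. \qed

\end{document}
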